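\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{prb}[thm]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter\set\{\}
\DeclarePairedDelimiter\ideal\langle\rangle
\DeclareMathOperator{\Aut}{Aut}
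\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sing}{Sing}

\numberwithin{equation}{section}

\title[Mather--Yau for complete intersections]{Complete intersection singularities with\\ isomorphic singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a complete intersection singularity of codimension at least three is determined by its dimension and its singular subspace.
The same holds in codimension two if the equations have no quadratic terms.
The singularity need not be isolated or reduced.
This extends the Mather--Yau theorem and answers a question of Dimca from 1984, except in one borderline case.
For the modified singular subspace there is no exception.

More precisely, every isomorphism of singular subspaces lifts to first order.
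It follows that these singularities are quasihomogeneous, or monomial, exactly if their singular subspace is so.

Beyond complete intersections the theorem fails.
We construct normal Gorenstein surface singularities with arbitrarily many moduli and constant singular subspace.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y=(\CC^n,\mathbf0)$ be a smooth space germ with coordinates $\bx=x_1,\dots,x_n$, and write
\[
\O:=\CC\{\bx\}\rhd\ideal\bx=:\mm,\quad\Theta:=\Der_\CC\O.
\]
A regular sequence $f=(f_1,\dots,f_c)$ in $\mm^2$, where $c\ge1$, generates an ideal $\I_f\unlhd\O$ and defines a \emph{complete intersection singularity}
\[
X=V(f)\subseteq Y,\quad\O_X=\O/\I_f.
\]
Its embedding dimension is $\edim X=n$.
We call $c=\edim X-\dim X$ its \emph{codimension}, and the largest $o$ with $\I_f\subseteq\mm^o$ its \emph{order}.
We do not require $X$ to be reduced or to have an isolated singularity.

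The $c\times c$-minors of the Jacobian matrix $Df=(\partial f_i/\partial x_j)$ generate the \emph{Jacobian ideal} $\J_f\unlhd\O$.
The \emph{singular locus} and the \emph{modified singular locus} of $X$ are the subspace germs
\begin{align*}
\Sing X&:=V(\tilde\J_f), & \tilde\J_f&:=\I_f+\J_f,\\
\Sing^*X&:=V(\tilde\J^*_f), & \tilde\J^*_f&:=\I_f+\mm\J_f,
\end{align*}
with their possibly non-reduced structure.

\begin{rmk}\label{fitting}
The ideal $\O_X\J_f$ is the Fitting ideal of order $\dim X$ of $\Omega^1_X$.
This defines $\Sing X$ and $\Sing^*X$ for any equidimensional space germ $X$, and shows that both are analytic invariants of $X$.
\end{rmk}

In codimension $c=1$, these invariants are complete (see \cite{MY82} and \cite{GH85}).

\begin{thm}[Mather--Yau, Gaffney--Hauser]\label{MY}
Two hypersurface singularities of equal dimension are isomorphic if and only if their modified singular loci are isomorphic.
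For isolated hypersurface singularities, the same holds with the singular loci.
\end{thm}

The second statement fails for non-isolated hypersurface singularities (see \cite[\S4]{GH85}).
Soon after the work of Mather and Yau, Dimca raised the following question, which is the title of \cite{Dim84}.

\begin{prb}[Dimca]\label{dimca}
Is an isolated complete intersection singularity $X$ of given dimension determined by $\Sing X$?
\end{prb}

He gave a positive answer for zero-dimensional and for homogeneous singularities.
The general results known to us require more data than $\Sing X$.
Gaffney and Hauser \cite{GH85} recover $X$ from a \emph{module}.
For an isolated complete intersection singularity this is
\[
T^1_X=\O_X^c/\Theta(f),
\]
whose initial Fitting ideal defines $\Sing X$.
Kerner recovers $X$ from a \emph{thickening} of the singular locus, such as the one defined by the square of the annihilator of $T^1_X$ (see \cite[\S5.1]{Ker24} and \cite[\S7]{Ker22}).

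The classical proof of Theorem~\ref{MY} joins two equations by a line segment and uses that $Df$ depends linearly on $f$.
For $c\ge2$, the minors of $Df$ are not linear in $f$.
Nor does the ideal $\tilde\J_f$ determine the module $T^1_X$.

\begin{exa}
For $f=(x^2,y^2,z^2)$ and $g=(x^2+xyz,y^2,z^2)$, we have
\[
\tilde\J_f=\ideal{x^2,y^2,z^2,xyz}=\tilde\J_g.
\]
Over $Q:=\O/\tilde\J_f$, the respective modules $T^1$ are
\[
Q/\ideal x\oplus Q/\ideal y\oplus Q/\ideal z,\quad Q/\ideal{2x+yz}\oplus Q/\ideal y\oplus Q/\ideal z.
\]
They are not isomorphic as $Q$-modules.
\end{exa}

One class of singularities needs separate mention.

\begin{dfn}
We call a complete intersection singularity \emph{borderline} if both its codimension and its order equal $2$.
\end{dfn}

Our main result solves Problem~\ref{dimca} outside of this class.
In contrast to the hypersurface case, it needs no hypothesis on the singular locus.

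\begin{thm}\label{main}
Let $X$ and $X'$ be complete intersection singularities of equal dimension, with $X$ of codimension at least $2$.
\begin{enumerate}[(a)]
\item\label{maina} If $X$ is not borderline, then $X\cong X'$ if and only if $\Sing X\cong\Sing X'$.
\item\label{mainb} In any case, $X\cong X'$ if and only if $\Sing^*X\cong\Sing^*X'$.
\end{enumerate}
Moreover, for any isomorphism of singular loci in \eqref{maina}, or of modified singular loci in \eqref{mainb}, there is an isomorphism $X\cong X'$ with the same map of Zariski tangent spaces.
\end{thm}

Its proof in \S\ref{unipotent} uses no path between the equations $f$ and $g$ of $X$ and $X'$.
In \S\ref{deep}, we recover from $\tilde\J_f$ a smaller ideal $\N_f$, modulo which $f$ and $g$ agree (see Proposition~\ref{recover}).
This ideal is one order ahead of $f$, in the sense that the $k$-jet of $f$ determines the $(k+1)$-jet of $\N_f$.
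An approximate equivalence of $f$ and $g$ therefore preserves $\N_f$ to one more order than expected.
Taking its logarithm shows that its error is a trivial deformation (see Lemma~\ref{log}), which can be removed.
The use of unipotent jet groups goes back to the determinacy theory of Bruce, du Plessis and Wall \cite{BdPW87}.

\smallskip

We now draw some consequences.
The first one is the case $X=X'$ of Theorem~\ref{main}.

\begin{cor}\label{aut}
If a complete intersection singularity $X$ of codimension at least $2$ is not borderline, then $\Aut X$ and $\Aut\Sing X$ have the same image in $\GL(T_{\mathbf0}X)$.\qed
\end{cor}

Xu and Yau \cite{XY96} showed that an isolated hypersurface singularity with quasihomogeneous singular locus is quasihomogeneous.
Epure and Schulze \cite{ES21} deduced strong Euler homogeneity in the non-isolated case.
They used it to solve a problem of Hauser and Schicho \cite{HS11}: for $c=1$, the ideal $\tilde\J_f$ is monomial exactly if $f$ is right equivalent to a sum of monomials in disjoint sets of variables.
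In \S\ref{graded}, we obtain the counterparts of these results in higher codimension.

\begin{cor}\label{mono}
Let $X=V(f)$ be a complete intersection singularity of codimension $c\ge2$ that is not borderline.
\begin{enumerate}[(a)]
\item\label{monoa} $X$ is quasihomogeneous if and only if $\Sing X$ is quasihomogeneous.
\item\label{monob} The ideal $\tilde\J_f$ is monomial in suitable coordinates if and only if $X$ is a Cartesian product of $c$ (possibly non-reduced) normal crossing divisors and a smooth germ.
\end{enumerate}
\end{cor}

The borderline case must be excluded from both corollaries, and hence from the last assertion of Theorem~\ref{main} concerning $\Sing X$.

\begin{exa}
The four lines defined by $f=(x^2-y^2,y^2-z^2)$ have
\[
\tilde\J_f=\ideal{x^2-y^2,y^2-z^2,xy,yz,zx}.
\]
This ideal is invariant under the orthogonal group, while the union of the lines is not.
For $f=(xy,x^3+y^3)$ in two variables, $\tilde\J_f=\ideal{xy,x^3,y^3}$ is monomial.
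However, $\I_f$ is not of the form $\ideal{u^a,v^b}$ in any coordinates $u,v$, because its quadratic part has rank $2$ and its cubic generator has order $3$.
\end{exa}

We do not know whether the equivalence in Theorem~\ref{main}.\eqref{maina} itself persists in the borderline case.
For isolated singularities, it does so up to finite ambiguity (see Proposition~\ref{finite}).

\smallskip

We conclude by showing that Theorem~\ref{main} is a property of complete intersections.
It already fails for Gorenstein singularities of codimension $3$, the first Gorenstein ones that need not be complete intersections.
The construction is given in \S\ref{pfaff}.

\begin{thm}\label{counter}
There are families of normal Gorenstein surface singularities in $(\CC^5,\mathbf0)$, parametrized by affine spaces of arbitrarily large dimension, in which the singular locus and the modified singular locus are constant, and each isomorphism class occurs only finitely many times.
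\end{thm}

\section{The higher order part of the Jacobian ideal}\label{deep}

In this section, we single out a part of the ideal $\tilde\J_f$, or $\tilde\J_f^*$, and show that it can be recovered without knowing $f$.

To treat both ideals at once, we fix integers $e\in\set{0,1}$ and $c,o\ge2$ such that
\begin{equation}\label{s}
s:=e+(c-1)(o-1)\ge2.
\end{equation}
This excludes only $(e,c,o)=(0,2,2)$.
We view sequences $f$ as column vectors in $\O^c$.

\begin{dfn}
For $f\in\mm^o\O^c$, we set
\[
\N_f:=\mm\I_f+\mm^e\J_f\ \subseteq\ \I_f+\mm^e\J_f=:\tilde\J^e_f.
\]
Thus, $\tilde\J^0_f=\tilde\J_f$ and $\tilde\J^1_f=\tilde\J^*_f$.
\end{dfn}

\begin{lem}\label{basic}
Let $f,g\in\mm^o\O^c$.
\begin{enumerate}[(a)]
\item\label{basica} For $A\in\GL_c(\O)$ and $\varphi\in\Aut_\CC\O$, we have $\N_{A\varphi(f)}=\varphi(\N_f)$.
\item\label{basicb} If $f\equiv g\bmod\mm^k$, then $\N_f+\mm^{k+1}=\N_g+\mm^{k+1}$.
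\item\label{basicc} We have $\N_f\O^c\subseteq\mm\I_f\O^c+\mm^s\Theta(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{basica}
The chain rule gives $\N_{\varphi(f)}=\varphi(\N_f)$.
The entries of $D(Af)-A\cdot Df$ lie in $\I_f$, and those of $Df$ in $\mm$.
Since $c\ge2$, it follows that $\J_{Af}\subseteq\J_f+\mm\I_f$.
Hence, $\N_{Af}\subseteq\N_f$, with equality by symmetry.

\eqref{basicb}
The ideals $\mm\I_f$ and $\mm\I_g$ agree modulo $\mm^{k+1}$.
The difference of corresponding maximal minors of $Df$ and $Dg$ is a sum of determinants with one row in $\mm^{k-1}$ and the other $c-1$ rows in $\mm^{o-1}$.
Multiplied by $\mm^e$, it lies in $\mm^{k-1+s}\subseteq\mm^{k+1}$ due to \eqref{s}.

\eqref{basicc}
Let $M$ be a $c\times c$-submatrix of $Df$.
The $i$th column of its adjugate is the coefficient vector of a derivation $\xi\in\mm^{(c-1)(o-1)}\Theta$.
By Cramer's rule, $\xi(f)$ is $\det M$ times the $i$th unit vector.
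\end{proof}

\begin{prp}\label{recover}
Let $f,g\in\mm^o\O^c$ be regular sequences with $\tilde\J^e_f=\tilde\J^e_g$.
Then $\N_f=\N_g$, and $g-Af\in\N_f\O^c$ for some $A\in\GL_c(\CC)$.
\end{prp}

\begin{proof}
Abbreviate $\I:=\I_f$ and $\tilde\J:=\tilde\J^e_f$.
By the Artin--Rees Lemma, there is a largest $p$ such that $\I\cap\mm^p\not\subseteq\mm\I$.
Then $\I$ has a minimal system of generators $f'$ with one member in $\mm^p$.
Due to \eqref{s} and Lemma~\ref{basic}.\eqref{basica}, the ideal $\mathcal K:=\mm^e\J_{f'}$ satisfies
\[
\mathcal K\subseteq\mm^{p-1+s}\subseteq\mm^{p+1},\quad\N_f=\mm\I+\mathcal K,\quad\tilde\J=\I+\mathcal K.
\]
Consider the ideals
\[
\N^{(j)}:=\mm\tilde\J+(\tilde\J\cap\mm^{j+1}),
\]
which depend only on $\tilde\J$.
For $j\le p$, the inclusion $\mathcal K\subseteq\mm^{j+1}$ yields
\[
\N^{(j)}=\mm\I+(\I\cap\mm^{j+1})+\mathcal K,\quad
\tilde\J/\N^{(j)}\cong\I/(\mm\I+(\I\cap\mm^{j+1})).
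\]
By choice of $p$, this vector space has dimension less than $c$ for $j<p$, and equal to $c$ for $j=p$.
So $p$ is determined by $\tilde\J$ and $c$, and hence, so is $\N^{(p)}=\mm\I+\mathcal K=\N_f$.
Moreover, the entries of $f$ map to a basis of $\tilde\J/\N_f$.
The same applies to $g$, and $A$ is the matrix of the change of basis.
\end{proof}

\section{Mather--Yau under unipotency}\label{unipotent}

In this section, we construct a contact equivalence order by order and prove Theorem~\ref{main}.

For $s\ge2$, consider the group and the Lie algebra of $\CC$-linear operators on $\O^c$
\begin{align*}
\U&:=\set{u\mapsto A\varphi(u)\mid A\equiv1\bmod\mm,\ \varphi\in\Aut_\CC\O,\ \varphi(\bx)\equiv\bx\bmod\mm^s},\\
\uu&:=\set{u\mapsto Bu+\xi(u)\mid B\equiv0\bmod\mm,\ \xi\in\mm^s\Theta},
\end{align*}
where $A,B\in\O^{c\times c}$.
For $\gamma\in\U$ and $\eta\in\uu$,
\begin{equation}\label{raise}
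(\gamma-1)(\mm^j\O^c)\subseteq\mm^{j+1}\O^c,\quad\eta(\mm^j\O^c)\subseteq\mm^{j+1}\O^c,\quad j\ge0.
\end{equation}
On each jet space $(\O/\mm^{k+1})^c$, the group $\U$ thus induces a unipotent algebraic group, whose Lie algebra is induced by $\uu$.
The two are in bijection by means of the finite exponential and logarithm series.

\begin{lem}\label{log}
Let $\N\unlhd\O$ be an ideal containing $\mm^{k+1}$, and let $\gamma\in\U$ leave $\N\O^c$ invariant.
Suppose that $f\in\O^c$ and $\eps\in\mm^k\O^c$ satisfy
\[
\gamma f\equiv f+\eps\bmod\N.
\]
Then $\eps\in\uu f+\N\O^c$.
\end{lem}

\begin{proof}
Pick $\eta\in\uu$ that induces
\[
\log\gamma=(\gamma-1)-\tfrac12(\gamma-1)^2+\cdots
\]
on $(\O/\mm^{k+1})^c$.
The operator $\gamma-1$ acts on $(\O/\N)^c$.
There it maps $f$ to $\eps$ by hypothesis, and $\eps$ to $0$ by \eqref{raise}.
Hence, $\eta f\equiv\eps\bmod\N$.
\end{proof}

To pass from jets to germs, we use the strong form of Artin approximation (see \cite{Wav75}).

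\begin{thm}[Wavrik]\label{wavrik}
Let $F(\bx,\mathbf y)$ be a finite system of convergent power series.
For each $s$, there is a $k$ with the following property.
If $\bar{\mathbf y}$ is a tuple in $\mm$ with $F(\bx,\bar{\mathbf y})\equiv0\bmod\mm^k$, then there is a tuple $\mathbf y\equiv\bar{\mathbf y}\bmod\mm^s$ in $\mm$ with $F(\bx,\mathbf y)=0$.
\end{thm}

The following is the embedded form of our main result.

\begin{thm}\label{embedded}
Assume \eqref{s}, and let $f,g\in\mm^o\O^c$ be regular sequences with $\tilde\J^e_f=\tilde\J^e_g$.
Then $\varphi(\I_f)=\I_g$ for some $\varphi\in\Aut_\CC\O$ with $\varphi(\bx)\equiv\bx\bmod\mm^s$.
\end{thm}

\begin{proof}
By Proposition~\ref{recover} and Lemma~\ref{basic}.\eqref{basica}, we may assume that
\begin{equation}\label{normal}
\N_f=\N_g,\quad g-f\in\N_f\O^c.
\end{equation}
We show by induction on $k\ge2$ that
\begin{equation}\label{approx}
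\eps:=\gamma f-g\in\mm^k\O^c\quad\text{for some }\gamma\in\U.
\end{equation}
For $k=2$, take $\gamma=1$.
Suppose that \eqref{approx} holds for $k$, with $\gamma$ given by $A$ and $\varphi$, and set $\N:=\N_f+\mm^{k+1}$.
By Lemma~\ref{basic}.\eqref{basica} and \eqref{basicb} and by \eqref{normal},
\[
\varphi(\N)=\N_{\gamma f}+\mm^{k+1}=\N_g+\mm^{k+1}=\N.
\]
So $\gamma$ leaves $\N\O^c$ invariant.
Again by \eqref{normal},
\[
\gamma f=g+\eps\equiv f+\eps\bmod\N.
\]
Lemma~\ref{log} and Lemma~\ref{basic}.\eqref{basicc} now yield
\[
\eps\in\uu f+\N\O^c=\uu f+\mm^{k+1}\O^c.
\]
Pick $\eta\in\uu$ with $\eta f\equiv\eps\bmod\mm^{k+1}$, and $\gamma'\in\U$ inducing $\exp(-\eta)$ on $(\O/\mm^{k+1})^c$.
Due to \eqref{raise}, we have $\eta^2f\equiv\eta\eps\equiv0$ and $\gamma\eps\equiv\eps$ modulo $\mm^{k+1}$.
It follows that
\[
\gamma\gamma'f\equiv\gamma(f-\eps)\equiv\gamma f-\eps=g\bmod\mm^{k+1},
\]
which completes the induction.

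By \eqref{approx}, the analytic system
\[
(1+B)\cdot f(\bx+\mathbf y)=g(\bx)
\]
in the unknowns $B$ and $\mathbf y$ has approximate solutions of any order with $B\equiv0\bmod\mm$ and $\mathbf y\equiv0\bmod\mm^s$.
Theorem~\ref{wavrik} provides an exact solution with these properties, and we set $\varphi(\bx):=\bx+\mathbf y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is due to Remark~\ref{fitting}.
For the converse, set $e=0$ in case \eqref{maina} and $e=1$ in case \eqref{mainb}, and write $X=V(f)$ and $X'=V(g)$.
Since $c\ge2$, we have $\tilde\J^e_f\subseteq\mm^2$.
So the (modified) singular locus of $X$ has the same embedding dimension $n$ and tangent space as $X$.
It follows that $\edim X'\ge n$, and hence, that $X'$ has codimension at least $2$.
By symmetry, $\edim X'=n$, and both germs have codimension $c$ in $Y$.

The given isomorphism lifts to some $\psi\in\Aut_\CC\O$ with
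\[
\tilde\J^e_{\psi(f)}=\psi(\tilde\J^e_f)=\tilde\J^e_g.
\]
If $(e,c)\ne(0,2)$, take $o=2$.
Otherwise $\I_f\subseteq\mm^3$, because $X$ is not borderline.
Then $\I_g\subseteq\psi(\tilde\J_f)\subseteq\mm^3$, and we take $o=3$.
In each case \eqref{s} holds, and Theorem~\ref{embedded} applies to $\psi(f)$ and $g$.
The resulting automorphism $\varphi\circ\psi$ maps $\I_f$ to $\I_g$ and has the same linear part as $\psi$.
\end{proof}

\begin{rmk}
No roots are extracted in this argument.
With the approximation theorem of \cite{PP75} in place of Theorem~\ref{wavrik}, it proves Theorem~\ref{main} for formal power series over any field of characteristic zero.
For hypersurfaces this generality is impossible, as $x^2\pm y^2$ over the reals shows.
\end{rmk}

In the borderline case, we combine Theorem~\ref{main}.\eqref{mainb} with the classical tangent space argument.

\begin{prp}\label{finite}
Let $X$ be a borderline isolated complete intersection singularity.
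Up to isomorphism, there are only finitely many complete intersection singularities $X'$ with $\dim X'=\dim X$ and $\Sing X'\cong\Sing X$.
\end{prp}

\begin{proof}
Write $X=V(f)$ and $\tilde\J:=\tilde\J_f$, and pick $r$ with $\mm^r\subseteq\tilde\J$.
As in the preceding proof, any $X'$ is isomorphic to $V(g)$ for some $g$ in
\[
P:=\set{g\in\mm^2\O^2\mid\tilde\J_g=\tilde\J}.
\]
Each $g\in P$ is a regular sequence because $\tilde\J$ is $\mm$-primary.
By Nakayama's Lemma, $g\in P$ if and only if $\tilde\J_g+\mm^{r+1}=\tilde\J$.
This is a constructible condition on the image of $g$ in $V:=(\mm^2/\mm^{r+1})^2$, which defines a subset $\bar P\subseteq V$.
For $g\in P$, this image determines $\tilde\J^*_g=\I_g+\mm\tilde\J$, and hence, the isomorphism class of $V(g)$ by Theorem~\ref{main}.\eqref{mainb}.

It thus suffices to show that $\bar P$ meets finitely many orbits of the contact group $\GL_2(\O)\rtimes\Aut_\CC\O$, which acts on $V$ through an algebraic group.
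The tangent space to the orbit of $g\in P$ is the image of $\I_g\O^2+\mm\Theta(g)$.
By Cramer's rule, it contains the image of $\tilde\J\O^2$, a linear subspace containing $\bar P$.
Decompose $\bar P$ into finitely many connected submanifolds on which the orbit dimension is constant.
Each of them is everywhere tangent to the orbits, and hence, lies in one orbit by Mather's Lemma (see \cite[Lem.~3.1]{Mat69}).
\end{proof}

\section{Quasihomogeneous and monomial Jacobian ideals}\label{graded}

In this section, we transfer gradings from $\Sing X$ to $X$ and prove Corollary~\ref{mono}.

A space germ of embedding dimension $n$ is \emph{quasihomogeneous} if, in suitable coordinates on $Y$, its ideal is generated by weighted homogeneous polynomials for some weights $w_1,\dots,w_n\in\mathbb Z_{>0}$.

\begin{lem}\label{dulac}
Let $\varphi\in\Aut_\CC\O$ have linear part $x_i\mapsto t_ix_i$, where $0<|t_i|<1$.
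Then there are coordinates $\mathbf y$ on $Y$ such that any $\varphi$-invariant ideal $\I$ is generated by polynomials in $\mathbf y$ that are eigenvectors of $t\colon y_i\mapsto t_iy_i$.
\end{lem}

\begin{proof}
By the Poincar\'e--Dulac Theorem for contractions (see \cite[\S25]{Arn88}), there are coordinates $\mathbf y$ in which $\varphi$ has linear part $t$ and commutes with $t$.
On each $\O/\mm^k$, then, $t$ is the semisimple part of $\varphi$, and so it preserves the image of $\I$.
Each eigenvalue of $t$ occurs on only finitely many monomials.
The $t$-eigencomponents of elements of $\I$ are therefore polynomials.
They lie in $\I+\mm^k$ and generate $\I$ modulo $\mm^k$ for all $k$.
The claim follows from Krull's Intersection Theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mono}]
If the $f_i$ are weighted homogeneous, or monomials in disjoint sets of variables, then the minors of $Df$ are weighted homogeneous, or monomials up to scalars.
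This proves one implication in both parts.

For the converse, choose coordinates in which $\tilde\J_f$ is weighted homogeneous, or monomial.
In case \eqref{monoa}, set $t_i:=2^{-w_i}$.
In case \eqref{monob}, let $1/t_i$ be the $i$th prime number.
Then $x_i\mapsto t_ix_i$ preserves $\tilde\J_f$.
By Corollary~\ref{aut}, it is the linear part of an automorphism preserving $\I_f$, and Lemma~\ref{dulac} applies.
The eigenvectors of $t$ are the weighted homogeneous polynomials in case \eqref{monoa}, and the monomials in case \eqref{monob}.
In the latter case, $\I_f$ is minimally generated by $c$ monomials.
No two of them share a variable because $\I_f$ has height $c$.
\end{proof}

\section{Pfaffian singularities}\label{pfaff}

In this section, we prove Theorem~\ref{counter}.
We deform the cone over a Pfaffian curve by terms of a degree that is too high to affect the singular locus, yet low enough to give non-trivial deformations.

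Let $S:=\CC[x_1,\dots,x_5]$, and let $E$ be the space of skew-symmetric $5\times5$-matrices.
The signed submaximal Pfaffians form a quadratic map $\Pf\colon E\to\CC^5$.
They generate the ideal of the cone $G\subseteq E$ over the Grassmannian of planes in $\CC^5$.
The matrices of rank $2$ form the single $\GL_5(\CC)$-orbit $G\setminus\set0$, of codimension $3$.

Fix $p\ge4$ and a general matrix $A=(a_{ij})\in E\otimes S_p$.
Five of its entries form a regular sequence.
By Kleiman's Theorem (see \cite{Kle74}), $A\colon\PP^4\to\PP E$ is transversal to the Grassmannian.
So
\[
f:=\Pf(A),\quad I:=\ideal f\unlhd S,\quad R:=S/I
\]
define a smooth curve $C\subseteq\PP^4$.
By Buchsbaum and Eisenbud (see \cite{BE77}), $R$ has the free resolution
\begin{equation}\label{BE}
0\to S(-5p)\xrightarrow{\,f\,}S(-3p)^5\xrightarrow{\,A\,}S(-2p)^5\xrightarrow{\,f^t\,}S.
\end{equation}
Hence, $C$ is connected, and for all $j$,
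\[
H^1(\I_C(j))=0,\quad H^0(\O_C(j))=R_j,\quad\omega_C\cong\O_C(\kappa),\quad\kappa:=5p-5.
\]
The normal bundle of $C$ is
\begin{equation}\label{NC}
N_C=\ker(A\colon\O_C(2p)^5\to\O_C(3p)^5).
\end{equation}
In accordance with Remark~\ref{fitting}, the ideals $\J_f$, $\tilde\J_f$ and $\tilde\J^*_f$ are now formed with the $3\times3$-minors of $Df$.

\begin{lem}\label{power}
We have $\mm^{2\kappa+p+1}\subseteq\tilde\J_f$.
\end{lem}

\begin{proof}
We first factor the minors of $Df$.
On the punctured cone $X^\circ$ over $C$, the conormal bundle is the cokernel of $A$.
The image of $A$ is a plane with Pl\"ucker coordinates $a_{ij}$.
So there is a nowhere vanishing section $\sigma$ of the determinant of the conormal bundle such that
\[
df_k\wedge df_l\wedge df_m=\pm a_{ij}\cdot\sigma,\quad\set{i,j,k,l,m}=\set{1,\dots,5}.
\]
Let $\omega$ be the nowhere vanishing $2$-form on $X^\circ$ with $\omega\wedge\sigma=dx_1\wedge\dots\wedge dx_5$, and write
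\[
dx_i\wedge dx_j=\nu_{ij}\cdot\omega,\quad\nu_{ij}\in R_{\kappa+2}.
\]
Up to sign, the $\nu_{ij}$ are the coefficients of the $3$-form $\sigma$.
The minors of $Df$ therefore generate the ideal
\[
\mathfrak a\cdot\mathfrak n\unlhd R,\quad\mathfrak a:=\ideal{a_{ij}},\quad\mathfrak n:=\ideal{\nu_{ij}}.
\]

Set $m:=\kappa+p+1$.
Contraction with the Euler vector field identifies $R_{\kappa+m}\cdot\omega$ with $H^0(\omega_C(m))$, and it maps $dx_i\wedge dx_j$ to $x_idx_j-x_jdx_i$.
The latter forms generate $\bigoplus_lH^0(\Omega^1_{\PP^4}(l))$ over $S$.
So $\mathfrak n_{\kappa+m}$ corresponds to the image of the composition
\[
H^0(\Omega^1_{\PP^4}(m))\to H^0(\Omega^1_{\PP^4}(m)\vert_C)\to H^0(\omega_C(m)).
\]
We show that both maps are surjective.

The cokernel of the first map embeds into $H^1(\I_C\otimes\Omega^1_{\PP^4}(m))$.
By the Euler sequence, this is the cokernel of $S_1\otimes I_{m-1}\to I_m$, which vanishes since $m>2p$.

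The cokernel of the second map embeds into $H^1(N_C^\vee(m))$, which is dual to $H^0(N_C(-p-1))$.
By \eqref{NC}, an element of the latter space is a vector $h\in R_{p-1}^5$ with $Ah=0$.
Since $I$ vanishes in degrees less than $2p$, this relation holds over $S$.
By \eqref{BE}, $h$ is then a multiple of $f$, and hence, zero for degree reasons.

Thus, $R_{\kappa+m}=\mathfrak n_{\kappa+m}=R_{m-2}\cdot\mathfrak n_{\kappa+2}$.
A regular sequence of five forms of degree $p$ generates all forms of degree greater than $5(p-1)=\kappa$.
As $m-2>\kappa$, it follows that $R_{m-2}\subseteq\mathfrak a$, and hence, $R_{\kappa+m}\subseteq\mathfrak a\cdot\mathfrak n$.
\end{proof}

We turn to the first order deformations of the cone.
Those of weight $w$ form the space
\[
T_w:=H^0(N_C(w))/\set{\xi(f)\mid\xi\in\textstyle\sum_iS_{w+1}\frac\partial{\partial x_i}}.
\]
For $B\in E\otimes S_{p+w}$, we write
\[
f_B:=\Pf(A+B)=f+h_B+\Pf(B),\quad h_B\in S_{2p+w}^5,
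\]
where $h_B$ is linear in $B$.

\begin{lem}\label{T1}
For $w>\kappa$, we have $\dim T_w=\dim R_{2\kappa-w}$, and $B\mapsto[h_B]$ defines a surjection $E\otimes S_{p+w}\to T_w$.
\end{lem}

\begin{proof}
We have $H^1(\O_C(w))=H^1(\O_C(w+1))=0$.
By the Euler sequence, the derivations $\xi$ above yield all sections of $T_{\PP^4}(w)\vert_C$, and $H^1(T_{\PP^4}(w)\vert_C)=0$.
The normal sequence and Serre duality then give
\[
T_w\cong H^1(T_C(w))\cong H^1(\O_C(w-\kappa))\cong R_{2\kappa-w}^\vee.
\]

Differentiating $A\cdot\Pf(A)=0$ shows that the differential of $\Pf$ at $A$ maps $E\otimes\O_C(p)$ to $N_C$.
This map has rank $3$ at each point, and is therefore surjective.
Its kernel $\mathcal E$ is formed by the tangent spaces of the orbit $G\setminus\set0$, so it is a quotient of $\mathfrak{gl}_5\otimes\O_C$.
As $C$ is a curve, it follows that $H^1(\mathcal E(w))=0$.
Thus, $E\otimes R_{p+w}\to H^0(N_C(w))$ is surjective.
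\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Set
\[
w:=2\kappa-p+3>\kappa,\quad k:=2p+w=2\kappa+p+3,
\]
and consider the germs $X_B:=V(f_B)\subseteq(\CC^5,\mathbf0)$ for $B\in E\otimes S_{p+w}$.

We first show that their singular loci are constant.
The entries of $f_B$ and the $3\times3$-minors of $Df_B$ agree with those of $f$ and $Df$ modulo $\mm^k$.
By Lemma~\ref{power},
\[
\mm^k\subseteq\mm^2\tilde\J_f\subseteq\mm\tilde\J^*_f\subseteq\mm\tilde\J_f.
\]
So Nakayama's Lemma yields
\[
\tilde\J_{f_B}=\tilde\J_f,\quad\tilde\J^*_{f_B}=\tilde\J^*_f.
\]
The initial ideal of $\I_{f_B}$ contains $I$, so $\I_{f_B}$ has height at least $3$.
Being Pfaffian, it is then Gorenstein of height $3$ (see \cite{BE77}).
Since $\tilde\J_{f_B}$ is $\mm$-primary, the surface $X_B$ has an isolated singularity, and it is normal by Serre's criterion.

Next we compare isomorphism classes.
Let $\Gamma\subseteq\GL(S_1)$ be the stabilizer of $I$.
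The curve $C$ spans $\PP^4$ and has genus at least $2$, so $\Gamma/\CC^*$ is finite.
For $\lambda\in\Gamma$, we have $\lambda(f)=Lf$ for a unique $L\in\GL_5(\CC)$.
The natural action of $\Gamma$ on $T_w$ is induced by $\lambda\cdot h:=L^{-1}\lambda(h)$.
We claim that
\begin{equation}\label{orbit}
X_B\cong X_{B'}\implies[h_{B'}]\in\Gamma\cdot[h_B].
\end{equation}

Let $\varphi\in\Aut_\CC\O$ map $\I_{f_B}$ to $\I_{f_{B'}}$.
Comparing initial forms of degree $2p$ shows that its linear part $\lambda$ lies in $\Gamma$.
The automorphism $\psi:=\varphi\circ\lambda^{-1}$ is tangent to the identity, and
\[
M\psi(L^{-1}\lambda(f_B))=f_{B'}
\]
for some $M\in\O^{5\times5}$.
The entries of $f$ are linearly independent, so $M\equiv1\bmod\mm$.
Thus, $M$ and $\psi$ define an element $\gamma\in\U$, where $c=5$ and $s=2$ in the notation of \S\ref{unipotent}.
Using \eqref{raise} and $L^{-1}\lambda(f_B)\equiv f+\lambda\cdot h_B\bmod\mm^{k+1}$, we find that
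\[
\gamma f\equiv f+h_{B'}-\lambda\cdot h_B\bmod\mm^{k+1}.
\]
Lemma~\ref{log} with $\N=\mm^{k+1}$ gives
\[
h_{B'}-\lambda\cdot h_B\in\uu f+\mm^{k+1}\O^5.
\]
Taking homogeneous parts of degree $k$ shows that this difference is zero in $T_w$, which proves \eqref{orbit}.

By Lemma~\ref{T1}, there is a linear subspace of $E\otimes S_{p+w}$ that maps isomorphically onto $T_w$.
Its dimension is
\[
\dim R_{p-3}=\binom{p+1}4.
\]
Let $H$ be an affine hyperplane in it that misses the origin.
Each $\Gamma$-orbit in $T_w$ lies in finitely many lines through the origin, and so it meets the image of $H$ in a finite set.
By \eqref{orbit}, each isomorphism class occurs finitely many times in the family $(X_B)_{B\in H}$.
Since $\dim H=\binom{p+1}4-1$ is unbounded in $p$, the theorem follows.
\end{proof}

\end{document}
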